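\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\Rae}{\R_{\rm an,exp}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{When there is a definable Grauert Direct Image Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

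\begin{abstract}
Esnault and Kerz showed that Grauert's Direct Image Theorem fails in o-minimal geometry. We determine the vector bundles for which it holds in $\Rae$. On a flat projective family of normal varieties over a reduced base, all twists of a definable vector bundle have definable coherent direct images if and only if the bundle is subanalytic along the fibers and has a Hermitian metric whose Chern connection has bounded variation. For these bundles, cohomology jump loci and classifying maps to moduli spaces are definable. For families of local systems of any rank, on a fixed variety or on varying curves, the criterion becomes an explicit bound on the monodromy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The definable Chow Theorem of Peterzil and Starchenko~\cite{PS09} and the o-minimal GAGA Theorem of Bakker, Brunebarbe and Tsimerman~\cite{BBT23} turn definability into algebraicity. To apply them to a moduli problem one has to know that the classifying map of a definable family is definable. In the analytic theory, classifying maps come from Grauert's Direct Image Theorem, see~\cite[Sec.~5]{Sim94}.

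The definable version of this theorem holds for finite morphisms~\cite[Prop.~2.52]{BBT23}. Esnault and Kerz~\cite{EK26} discovered that it fails for projective morphisms, already for the line bundle on $Y\times\mathbb G_m$ given by a one-parameter family of characters of $\pi_1(Y)$. Their aim had been a theory of moduli of definable vector bundles. Such a theory requires knowing which bundles do have coherent direct images. We answer this question for $\Rae$, the structure used in Hodge theory.

From now on \emph{definable} means definable in $\Rae$, and \emph{subanalytic} means definable in $\R_{\rm an}$. Let $S$ be a reduced definable complex analytic space. Let $X\subset\PP^M\times S$ be a closed definable subspace such that the projection $f\colon X\to S$ is flat with connected normal fibers. We consider two conditions on a definable vector bundle $\sE$ on $X$.

We call $\sE$ \emph{subanalytic along the fibers} if there is a definable family of finite atlases, one for each $\sE_s=\sE|_{X_s}$, whose open sets and transition matrices are all members of one subanalytic family. This holds for all $\R_{\rm an}$-definable bundles and is preserved by definable base change.

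By a \emph{metric} on $\sE$ we mean a definable family of Hermitian metrics of class $C^1$ on the $\sE_s$, over the smooth loci of the $X_s$. No continuity in $s$ is required. Let $\nabla$ be the Chern connection. We call the metric \emph{tame} if for every definable family of pairs $(\gamma,v)$, where $\gamma$ is a $C^1$-path from $(0,1)$ to the smooth locus of a fiber and $v$ is a $C^1$-section of $\gamma^*\sE$ of length one, we have
\[
\sup_{(\gamma,v)}\ \int_\gamma|\nabla v|<\infty .
\]

\begin{thm}\label{thm:main}
For a definable vector bundle $\sE$ on $X$ the following are equivalent.
\begin{enumerate}
\item The sheaves $f_*\sE(n)$ are definable coherent for all $n\in\mathbb Z$.
\item Over the members of a finite definable open covering of $S$ there are definable presentations
$\sO_X(-m)^{\oplus a}\to\sO_X(-n)^{\oplus b}\to\sE\to0$.
\item The bundle $\sE$ is subanalytic along the fibers and has a tame metric.
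\end{enumerate}
\end{thm}

Here $f_*$ is taken on the definable sites, as in~\cite{EK26}. The usual consequences of Grauert's theorem follow.

\begin{cor}\label{cor:main}
Assume that $\sE$ is subanalytic along the fibers and has a tame metric.
\begin{enumerate}
\item[(a)] There is a finite complex of definable vector bundles on $S$ whose analytification computes $Rf_*\sE^{\rm an}$, compatibly with base change. In particular, each $R^qf_*\sE^{\rm an}$ is the analytification of a definable coherent sheaf, and the loci $\{s\mid h^q(X_s,\sE_s)\ge k\}$ are definable.
\item[(b)] If $f$ is a definable base change of a flat projective algebraic family $X'/S'$, then the locus where $\sE_s$ is semistable is definable, and so is its classifying map to the moduli space of semistable sheaves on $X'/S'$.
\end{enumerate}
\end{cor}

\begin{rmk}
Neither condition in (3) implies the other. The example of~\cite{EK26} is semialgebraic, so it has no tame metric. In Subsection~\ref{subsec:ex} we give a bundle with a tame metric for which (1) fails. We do not treat non-reduced bases or sheaves which are not locally free, and we do not know a criterion for general o-minimal structures.
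\end{rmk}

The criterion can be evaluated for the bundles from which the problem arose. Let $f$ be smooth and let $\sE=\mathbb L\otimes_{f^{-1}\sO_S}\sO_X$, where $\mathbb L$ is a locally free $f^{-1}\sO_S$-sheaf of finite rank on the definable site of $X$. Let $\varrho_s$ be the monodromy representation on $X_s$. For a loop $\gamma$ on a compact hyperbolic surface put
\[
\kappa(\gamma)=\ell(\gamma)+\sum_\alpha\frac{i(\gamma,\alpha)}{\ell(\alpha)} .
\]
Here $\ell$ is the infimum of the lengths in a free homotopy class, $i$ is the geometric intersection number, and $\alpha$ runs over the simple closed geodesics of length less than one.

\begin{thm}\label{thm:flat}
Let $\sE=\mathbb L\otimes_{f^{-1}\sO_S}\sO_X$.
\begin{enumerate}
\item[(a)] If $X=Y\times S$, then the conditions of Theorem~\ref{thm:main} hold if and only if $s\mapsto\tr\varrho_s(\gamma)$ is bounded for every $\gamma\in\pi_1(Y)$.
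\item[(b)] If the fibers are curves of genus at least two, then they hold if and only if for every definable family of loops $\gamma$ in fibers $X_s$ there is a constant $C$ such that
$\bigl|\log|\lambda|\bigr|\le C\,\kappa(\gamma)$
for all eigenvalues $\lambda$ of $\varrho_s(\gamma)$.
\end{enumerate}
\end{thm}

The substance of Theorem~\ref{thm:main} is that (3) implies (1). It is enough to show that on each fiber over a nonstandard point of $S$ all holomorphic sections are definable, and one reduces to the case where the fiber is a projective line. The transition functions degenerate at finitely many scales, which make this line an infinitesimal smoothing of a tree of rational curves. Around each neck the bundle has a monodromy operator whose eigenvalues are functions. Tameness forces them to be so close to the unit circle that the monodromy can be untwisted definably.

We then run the Gram--Schmidt process with holomorphic coefficients, solving a $\bar\partial$-equation at each step, and obtain frames with bounded transition matrices. A bounded definable cocycle turns out to be a specialization of an ordinary holomorphic cocycle on a family of nodal curves. To this family the classical theorem applies.

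Several ingredients have precedents. Definable complex analysis over nonstandard fields is due to Peterzil and Starchenko~\cite{PS01}. Our decomposition into discs and annuli is close to the complex cells of Binyamini and Novikov~\cite{BN19}, and Lemma~\ref{lem:disc} is related to Kaiser's complexification theorem~\cite{Kai16}. The untwisting is modeled on Deligne's canonical extension. For a single flat connection, the role of unitary eigenvalues in o-minimality was found in~\cite{BM23} and~\cite{EK25}. The elimination of exponentials in Claim~\ref{claim:exp} follows the method of~\cite{LR97} and~\cite{DS02}. Dembner~\cite{Dem26} studies definable bundles on a fixed noncompact curve, also by continuing transition functions and moving finitely many bad points out of the overlaps.

\section{Preliminaries}

This section fixes the nonstandard language, recalls the preparation theorem, and proves the basic estimates for tame metrics. We use cell decomposition, definable choice and triangulation~\cite{vdD98} without comment.

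\subsection{Reminder on nonstandard extensions}

Fix a $(2^{\aleph_0})^+$-saturated nonstandard extension. A subset of ${}^*\R^n$, or a function, is called definable (subanalytic) if it is a member of the extension of a standard definable (subanalytic) family. Thus nonstandard parameters are allowed. Integrals, holomorphic functions and connectedness are understood in the internal sense. A number is \emph{finite} if it is bounded by a standard number, and finite sets have standard cardinality. We write $a\lesssim b$ if $|a|\le C|b|$ with $C$ standard, $a\asymp b$ if $a\lesssim b\lesssim a$, and $a\ll b$ if $a/b$ is infinitesimal. Saturation gives two principles.
\begin{enumerate}
\item[(S1)] An internal function with finite values is bounded by a standard number.
\item[(S2)] If all members of an internal family are definable (subanalytic), then they belong to the extension of a single standard definable (subanalytic) family.
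\end{enumerate}

A function on a standard set means a function on its extension, and \emph{near} a standard point means on a standard neighborhood. A function near a standard point $p\in\C$ is \emph{convergent} if it equals $F(z,b)$, where $F$ is a standard holomorphic germ at $(p,0)\in\C\times\C^k$ and $b$ is infinitesimal.

A subset of $\R^n$ is \emph{thin} if it lies in countably many real analytic submanifolds of positive codimension. A statement holds \emph{generically} on a standard open set if it holds near each standard point outside a thin set. By second countability this notion can be iterated. The standard part of a definable set $Z$ is definable of dimension at most $\dim Z$, see \cite{MS94} and \cite[Sec.~1]{vdD97}. By analytic cell decomposition~\cite{DM94} it is thin if $\dim Z<n$.

We call a function $g$ on a standard open set \emph{steep} if $g\asymp e^\psi$, where $\psi$ is a definable real $C^1$-function, one of whose partial derivatives is everywhere infinite. A steep function of one variable is not $\asymp$ to a constant on any standard interval.

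\begin{lem}\label{lem:gen}
Let $g$ be a definable real function on a standard open subset of $\R^n$. Generically, $g$ is $C^1$ and one of the relations $g=0$, $0<|g|\ll1$, $g\asymp1$, $|g|\gg1$ holds throughout. Generically, $g$ is steep or $\asymp$ to a constant.
\end{lem}

\begin{proof}
Outside a closed definable set of dimension less than $n$, the function $g$ is $C^1$ with locally constant sign. The standard part of the graph of $\arctan|g|$ has dimension at most $n$. So generically it is a finite disjoint union of graphs of continuous functions, each of which equals $0$, equals $\pi/2$, or avoids both values. By continuity $\arctan|g|$ stays infinitely close to one of them. For the second statement apply the first to the partial derivatives of $\log|g|$.
\end{proof}

\subsection{Reminder on subanalytic preparation}

The preparation theorem of Parusi\'nski and Lion--Rolin~\cite{LR97} states the following. For a real subanalytic function $\Psi(y,\tau)$ on $\R^n\times\R$ there is a finite subanalytic cell decomposition such that on each cell which is open in the $\tau$-direction
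\begin{equation}\label{eq:prep}
\Psi=a\,|\tau-\theta|^q\;V\bigl(\beta,\ \alpha_1|\tau-\theta|^{1/p},\ \alpha_2|\tau-\theta|^{-1/p}\bigr).
\end{equation}
Here $p\ge1$ is an integer, $q\in\frac1p\mathbb Z$, and $a,\theta,\alpha_1,\alpha_2$ and the tuple $\beta$ are subanalytic functions of $y$, with $\tau\ne\theta$ on the cell. The argument of $V$ ranges over a bounded set, and $V$ is analytic without zeros on a neighborhood of its closure.

\begin{lem}\label{lem:prep}
Let $\psi\colon{}^*\R\to{}^*\C$ be subanalytic.
\begin{enumerate}
\item[(a)] There are a finite set $Z\ne\emptyset$ and a standard $\epsilon>0$ such that for $\tau\notin Z$ the function $\psi$ extends subanalytically and holomorphically to the disc of radius $\rho=\epsilon\,d(\tau,Z)$ about $\tau$. Moreover $\psi(\tau+\rho u)=\psi(\tau)F(u)$, where $|F-1|<1/2$ and $F$ is convergent near $0$.
\item[(b)] There are $0=\tau_0<\dots<\tau_k=\infty$ and a standard $\delta>0$ such that, whenever $\tau_i\ll\tau_{i+1}$, we have
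\[
\psi(\tau)=a\,\tau^q\,V\bigl((\tau/\tau_{i+1})^{1/p},(\tau_i/\tau)^{1/p},b\bigr)\qquad\text{for }\tau_i/\delta<\tau<\delta\tau_{i+1}.
\]
Here $a\in{}^*\C$, $q\in\frac1p\mathbb Z$, $b$ is infinitesimal, and $V$ is a standard holomorphic germ with $V(0)=1$. This persists if the subdivision is refined.
\item[(c)] If $\psi$ is real, there are such a subdivision, a standard $C$, constants $a_i,a_i'$ and standard rationals $q_i\ne0$ with $\psi(\tau)-a_i'\asymp a_i\tau^{q_i}$ for $C\tau_i<\tau<\tau_{i+1}/C$.
\end{enumerate}
If $\psi$ runs through a subanalytic family, then after a finite subanalytic partition of the parameter space the standard data in {\rm(a)} and {\rm(c)} can be chosen constant and the other data subanalytic.
\end{lem}

\begin{proof}
Apply \eqref{eq:prep} to the real and imaginary parts. For (a) let $Z$ consist of $0$, the centers $\theta$ and the endpoints of the cells. Replacing $\tau$ by $\tau+\rho u$ multiplies $|\tau-\theta|$ by $1+\epsilon'u$ with $|\epsilon'|\le\epsilon$. For small $\epsilon$ this gives the assertion for both parts with $|F-1|<1/4$, hence for $\psi$. The construction is uniform in families.

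For (b) subdivide at the absolute values of the elements of $Z$. On each interval in question $|\tau-\theta|$ equals $\tau(1-c\,\tau_i/\tau)$ or $|\theta|(1-c\,\tau/\tau_{i+1})$ with $c$ finite. Substitute this in \eqref{eq:prep}. The resulting coefficients of $(\tau/\tau_{i+1})^{1/p}$ and $(\tau_i/\tau)^{1/p}$ are finite, as the argument of $V$ is bounded. Expanding $V$ gives (b) for both parts. If their exponents $q$ differ, subdivide at the point where the two monomials have the same absolute value and factor out the dominant one.

For (c) apply (b) to $\psi$ and to $\tau\psi'$. The Laurent expansion of $\tau\psi'$ in $\tau^{1/p}$ has no constant term. So $\tau\psi'=a\tau^qV$ with $a=0$ or $q\ne0$. Now integrate from the end of the interval at which $\tau^q$ is small. For fixed standard data, including the constants implicit in $\asymp$, the assertion is a subanalytic condition on the parameters. So uniformity follows from saturation and definable choice.
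\end{proof}

\subsection{Tame metrics and tame functions}\label{subsec:tame}

In a bounded definable family of functions on intervals the total variation is bounded. Hence it suffices to test tameness on the vectors of definable orthonormal frames over a finite open covering. It follows that a metric for which a definable holomorphic frame is orthonormal is tame. It also follows that tameness passes to pullbacks, direct sums, duals, tensor products, and definable holomorphic subbundles and quotients. In particular the Fubini--Study metric on $\sO(n)$ is tame, and so is the sum of two tame metrics.

Over ${}^*\C$ we call a definable metric tame if $\int_\gamma|\nabla v|$ is finite for all definable $(\gamma,v)$ with $|v|=1$. A tame metric on $\sE$ induces one on $\sE_s$ for each $s\in{}^*S$.

Put $d^cu=2\Imm\partial u=u_x\,dy-u_y\,dx$. A definable real function $u$ on an open subset of ${}^*\C$, defined and $C^1$ outside a finite set of singular points, is called \emph{tame} if $\int_\gamma|d^cu|$ is finite for all definable paths $\gamma$ avoiding these points. If $v$ is a definable holomorphic section of a bundle with a tame metric, and has finitely many zeros, then $\log|v|$ is tame. Indeed,
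\[
d^c\log|v|=\Imm\langle\nabla\hat v,\hat v\rangle,\qquad\hat v=v/|v|.
\]
Integrating over a small circle, we see in particular that an isolated zero of a definable holomorphic function has finite order.

\begin{lem}\label{lem:mean}
Let $u$ be tame.
\begin{enumerate}
\item[(a)] Let $Q$ be a square of side $\rho$ in the domain of $u$, and let $u_Q$ be the mean of $u$ on $Q$. Then $\int_Q|du|\lesssim\rho$ and $\int_Q|u-u_Q|\lesssim\rho^2$.
\item[(b)] If the domain is a sector on the Riemann surface of the logarithm which contains $\{\rho e^{i\theta}\mid\rho\in I,\ 0\le\theta\le\Theta\}$, with $\Theta$ finite, then
\[
\int_I|u(\rho e^{i\Theta})-u(\rho)|\,\frac{d\rho}{\rho}\lesssim1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By (S1) the integrals of $|d^cu|$ over segments are bounded by one standard number. On a segment $d^cu$ is the normal derivative of $u$. So (a) follows from Fubini's theorem and the Poincar\'e inequality. For (b), note that $|d^cu|=|\partial_\theta u|\,d\rho/\rho$ on a ray, and integrate over $\theta$.
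\end{proof}

By a \emph{chain} we mean a sequence of squares in which consecutive ones overlap in a fixed standard proportion of both areas. By (a) the mean of $u$ changes by $\lesssim L$ along a chain of length $L$.

Let $\Omega$ denote either the unit disc or an annulus $t<|z|<1$ with $0<t\ll1$. For standard $\delta\in(0,1)$ let $\Omega_\delta$ be the disc $|z|<\delta$, respectively the annulus $t/\delta<|z|<\delta$. \emph{Shrinking} $\Omega$ means passing to some $\Omega_\delta$ and rescaling. A statement holds \emph{at the outer end} if, for some $\delta$, it holds near all but finitely many standard points with $0<|z|<\delta$. For the annulus, the \emph{inner end} is defined in the same way with the coordinate $t/z$.

\begin{lem}\label{lem:const}
Let $u$ be tame on $\Omega$. There are $u_0\in{}^*\R$ and a finite subset $\Sigma$ of the unit disc, containing $0$ and the singular points of $u$, such that
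\[
u(z)-u_0\lesssim\log\bigl(4/d(z,\Sigma)\bigr)\qquad\text{on }\Omega_{1/2}\setminus\Sigma .
\]
In particular $u-u_0\lesssim1$ at the outer end and $u-u_0\lesssim\log t$ at the inner end.
\end{lem}

\begin{proof}
Let $K$ be the closure of $\Omega_{3/4}$. Let $\Sigma$ consist of $0$, the singular points, and one point of each connected component of the critical set of $u$ in $K$. Note that $u$ is constant on these components. Fix $z$, put $\rho=d(z,\Sigma)\le|z|$, and let $Q$ be the square of side $\rho/10$ centered at $z$. By enlarging $Q$ and then moving outwards, we join it to a fixed standard square $Q_0$ by a chain of length $\lesssim\log(4/\rho)$. So $u_Q-u_0\lesssim\log(4/\rho)$, where $u_0=u_{Q_0}$.

Let $Y$ be the connected component of $z$ in the set of nonsingular points of $K$ at which $u\ge u(z)$. If $\bar Y$ contains neither a singular point nor a point of $\partial K$, then $u|_Y$ attains its maximum at a critical point, so $Y$ meets $\Sigma$. In every case $Y\not\subset Q$. Thus $Y$ contains a path in $Q$ from $z$ to $\partial Q$. We may assume that the projection of this path to the $x$-axis contains an interval $I$ of length $\rho/20$. On the vertical segment $J_x$ across $Q$ we have
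\[
\sup_{J_x}|u-u_Q|\le\int_{J_x}\Bigl(|u_y|+\frac{10}{\rho}|u-u_Q|\Bigr)dy .
\]
By Lemma~\ref{lem:mean}(a) the right side is finite for some $x\in I$. As $J_x$ meets $Y$, the difference $u(z)-u_Q$ is bounded above by a standard number. The same argument applies to $-u$.
\end{proof}

\section{The Construction}\label{sec:const}

We now construct definable sections, following the outline in the Introduction. Until Subsection~\ref{subsec:proof} we work over ${}^*\C$. A \emph{subanalytic bundle} is a holomorphic vector bundle with a finite atlas whose open sets and transition matrices are subanalytic. Its rank is denoted by $r$.

\subsection{Definability of sections on the projective line}

\begin{prop}\label{prop:line}
Let $\sE$ be a subanalytic bundle on ${}^*\PP^1$ with a tame metric outside a finite set. Then every internal holomorphic section of $\sE$ is definable.
\end{prop}

The lemmas used in the proof are established in the next three subsections. We call sections $e_1,\dots,e_r$ \emph{balanced} on a set if $|e_i|\lesssim1$ and $|e_1\wedge\dots\wedge e_r|\asymp1$ there. The transition matrix between two balanced frames is finite, and so is its inverse.

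\begin{proof}
We first construct a nodal model. Let $\Sigma$ be the finite set of Lemma~\ref{lem:disc}, enlarged so that the metric is defined on ${}^*\C\setminus\Sigma$. Choose $\rho_0>0$ so small that for each $c\in\Sigma$ the set $z-c\lesssim\rho_0$ lies in one chart and contains no other point of $\Sigma$. Choose $\rho'\gg\rho_0$ so large that $\Sigma$ and the complement of one chart at $\infty$ lie in $z\ll\rho'$. Collect the distances between distinct points of $\Sigma$ and, for all $c\in\Sigma$, the radii between $\rho_0$ and $\rho'$ given by Lemma~\ref{lem:neck}. Let $\rho_0\ll\rho_1\ll\dots\ll\rho_n=\rho'$ represent their classes under $\asymp$.

A \emph{vertex of level $j$} is a class $v\subset\Sigma$ for the equivalence relation $c-c'\lesssim\rho_j$. Choose $c_v\in v$ and put $u_v=(z-c_v)/\rho_j$. There is one vertex of level $n$. A vertex $v$ of level $j<n$ lies in a unique vertex $v^+$ of level $j+1$, and
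\begin{equation}\label{eq:tree}
u_{v^+}=a_v+t_vu_v
\end{equation}
with $a_v$ finite and $t_v=\rho_j/\rho_{j+1}\ll1$. Different $v$ with the same $v^+$ have different $\st a_v$, since every distance in $\Sigma$ is $\asymp$ to some $\rho_i$.

Regard the $a_v$ and $t_v$ as coordinates on an affine space $B$. The bihomogenized equations \eqref{eq:tree} define a standard family $\sC\subset B\times\prod_v\PP^1$. Our line is its fiber $\sC_b$ over a finite point $b$. The fiber $C_0$ over $b_0=\st b$ is a tree of projective lines with coordinates $u_v$. At its nodes $\sC$ has the equation $xy=t_v$, where $x=u_{v^+}-a_v$ and $y=1/u_v$.

Every point of $C_0$ has a standard neighborhood $W\subset\sC$ such that $\sE$ has $r$ definable holomorphic sections on $W\cap\sC_b$ which are independent outside a finite set. At a node this is Lemma~\ref{lem:neck}. At smooth points of level $0$, and at the point $\infty$ of level $n$, it holds by the choice of $\rho_0$ and $\rho'$. At the other smooth points of level $j$ we have $d(z,\Sigma)\gtrsim\rho_j$, and Lemma~\ref{lem:disc} applies. By Lemma~\ref{lem:bal} we can make these sections balanced near all but finitely many points of $W\cap C_0$, after shrinking $W$.

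Cover $C_0$ by finitely many such $W_k$, with systems of sections $e^{(k)}$. Remove each node and each exceptional point from all the $W_k$ but one. Then pass to a covering by relatively compact subsets $W_k'\Subset W_k$. Near each point of the compact set $\overline{W_k'}\cap\overline{W_l'}\cap C_0$, with $k\ne l$, both $e^{(k)}$ and $e^{(l)}$ are balanced. So their transition matrix is convergent by Lemma~\ref{lem:conv}. After adding coordinates to $B$, all these matrices are given by finitely many local expressions $F(u_v,b)$, with $F$ standard, holomorphic and invertible.

Let $T\subset(B,b_0)$ be the analytic germ defined by the prime ideal of standard germs which vanish at $b$. If a standard holomorphic $F$ satisfies $F(u,b)=0$ for all $u$ near $p$, then $F(u,\cdot)$ vanishes on $T$ for all standard $u$ near $p$. Hence $F$ vanishes on $\C\times T$ near $(p,b_0)$. Therefore, over a small representative of $T$, the local expressions glue and satisfy the cocycle condition. They define a standard holomorphic vector bundle $\mathcal V$ on $\sC\times_BT$, and the $e^{(k)}$ define a definable map $\mathcal V|_{\sC_b}\to\sE$ which is an isomorphism outside a finite set.

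By the theorem of Grauert and Remmert on projective morphisms~\cite[Thm.~IV.2.1]{BS76}, some twist of $\mathcal V$ by a power of $\sO(1,\dots,1)$ is generated by its sections on a neighborhood of $C_0$. The restrictions of these sections to $\sC_b$ are subanalytic. Choosing $r$ of them, we obtain a definable map $\sO(-N)^{\oplus r}\to\sE$, with $N$ standard, whose determinant does not vanish identically. The determinant has finitely many zeros, each of finite order. By Cramer's rule, every internal holomorphic section of $\sE$ is the image of a vector of rational functions of finite degree. Hence it is definable.
\end{proof}

\subsection{Sections on discs and on necks}

Let $\sE$ be as in Proposition~\ref{prop:line}, with frames $e^i$ on subanalytic open sets $U_i$ and transition matrices $g_{ij}$. Choose a subanalytic open covering $(V_i)$ with $\bar V_i\subset U_i$.

\begin{lem}\label{lem:disc}
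There are a finite set $\emptyset\ne\Sigma\subset{}^*\C$ and a standard $\epsilon>0$ such that the germ of $e^i$ at any $z\in V_i\cap{}^*\C\setminus\Sigma$ extends to a subanalytic holomorphic frame on the disc $D(z,\epsilon\,d(z,\Sigma))$.
\end{lem}

\begin{proof}
We first prove the same extension property for the germs of an entry $g$ of $g_{ij}$ at points $z\in V_i\cap V_j$. Extend $g$ by zero outside $U_i\cap U_j$ and apply Lemma~\ref{lem:prep}(a) on horizontal lines. We obtain a closed subanalytic set $\Gamma$ of dimension at most one such that the germ at $z$ extends subanalytically to $D(z,\epsilon_1d(z,\Gamma))$. We may assume that $\Gamma$ contains the boundaries of $V_i$ and $V_j$.

Decompose $\Gamma$ into points and $C^1$-arcs $\gamma$ which are graphs of slope at most one over one of the axes. Apply Lemma~\ref{lem:prep}(a) to $\gamma$, $\gamma'$ and $g\circ\gamma$. Let $\Sigma$ contain the points, the endpoints of the arcs, and the images of the sets $Z$. On the discs $D(\tau,\rho)$ of that lemma we have $|\gamma'/\gamma'(\tau)-1|<1/2$. So $\gamma$ is injective there and its image contains $D(\gamma(\tau),\rho/2)$. Writing $g=(g\circ\gamma)\circ\gamma^{-1}$, we see that the germ of $g$ at $w\in\Gamma\cap U_i\cap U_j\setminus\Sigma$ extends to $D(w,\epsilon_2d(w,\Sigma))$, for a standard $\epsilon_2\in(0,1)$.

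If $d(z,\Gamma)\ge\epsilon_2d(z,\Sigma)/4$ we are done. Otherwise let $w\in\Gamma$ be nearest to $z$. The segment $[z,w]$ lies in $\bar V_i\cap\bar V_j$, so the extension from $w$ agrees with $g$ around $z$. Its domain contains $D(z,\epsilon_2d(z,\Sigma)/2)$.

Now take one $\Sigma$ for all entries, and let $D=D(z,\epsilon\,d(z,\Sigma))$ with $\epsilon$ small. Every germ of every $g_{jk}$ at a point of $D\cap V_j\cap V_k$ extends to $D$. Hence the subsheaves $e^j\cdot\sO(D)^r$ of $\sE|_{D\cap V_j}$ glue to a locally constant sheaf on $D$, which is constant. So the germ of $e^i$ extends to a frame on $D$. On each of the finitely many connected components of the sets $D\cap V_j$, this frame is $e^j$ times a finite product of extended germs. Thus it is subanalytic.
\end{proof}

As in the proof of Proposition~\ref{prop:line}, we enlarge $\Sigma$ so that the metric is defined on ${}^*\C\setminus\Sigma$.

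\begin{lem}\label{lem:neck}
Let $c\in\Sigma$ and $0<\rho<\rho'$. There is a finite subdivision $\rho=\tau_0<\dots<\tau_k=\rho'$ with the following property. If $\tau_i\ll\tau_{i+1}$, then for some standard $\delta>0$ the bundle $\sE$ has $r$ definable holomorphic sections on $\tau_i/\delta<|z-c|<\delta\tau_{i+1}$ which are independent outside a finite set.
\end{lem}

\begin{proof}
Assume $c=0$. We refine the subdivision and decrease $\delta$ finitely many times. On the annulus under consideration put $x=z/\tau_{i+1}$, $y=\tau_i/z$ and $t=xy$. Let $\sigma$ be the positive generator of the deck group of its universal covering. Let $\mathcal P$ be the ring of finite sums of functions $a\,x^qV(x^{1/p},y^{1/p},b)$ as in Lemma~\ref{lem:prep}(b), for a sufficiently divisible $p$. They are holomorphic on the universal covering, invariant under $\sigma^p$, and subanalytic on sectors of finite opening.

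Take $K$ equally spaced rays from $0$, with $K$ large and standard. Subdivide at the absolute values of the points of $\Sigma$, and so that each piece of each ray lies in one $V_j$. By Lemma~\ref{lem:disc} the frame $e^j$ extends from the $k$-th ray to a frame $w_k$ on a sector which contains both neighboring rays. This frame is subanalytic: by (S2) the extensions to discs lie in one subanalytic family, within which they are singled out by a subanalytic condition. Apply Lemma~\ref{lem:prep}(b) along the rays to the transition matrices between $w_k$ and $w_{k+1}$ and to their inverses. After subdividing, they lie in ${\rm GL}_r(\mathcal P)$. So $w_0$ continues to a frame $w$ on the universal covering, subanalytic on sectors of finite opening, with
\[
w\circ\sigma^p=w\,G,\qquad G\in{\rm GL}_r(\mathcal P).
\]

By definable choice, $G$ can be put in Jordan form subanalytically along a ray. Apply Lemma~\ref{lem:prep}(b) to the eigenvalues, the conjugating matrix and its inverse. After subdividing, changing $w$ and replacing $p$ by a multiple, we get
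\[
G={\rm diag}(\lambda_1,\dots,\lambda_r)\exp(N).
\]
Here $N$ is a constant nilpotent matrix which commutes with the first factor. Each $\lambda=\lambda_j$ has the form
\[
\lambda=a\,x^q\exp(\ell_++\ell_-),\qquad\ell_\pm\in\mathcal P,\quad\ell_+\lesssim x^{1/p},\quad\ell_-\lesssim y^{1/p},
\]
as one sees by expanding $\log V$.

Some vector $v$ of the frame $w$ satisfies $v\circ\sigma^p=\lambda v$. By Lemma~\ref{lem:mean}(b), applied to $\log|v|$, the integral of $\bigl|\log|\lambda|\bigr|\,dx/x$ over $t/\delta<x<\delta$ is finite. The functions $\ell_\pm$ contribute a finite amount. Hence
\begin{equation}\label{eq:unit}
q=0\qquad\text{and}\qquad\log|a|\cdot\log t\lesssim1 .
\end{equation}
Choose $\log a$ with finite imaginary part and put
\[
\phi_j=\exp\Bigl(\frac{i}{2\pi p}\bigl((\log a+\ell_+)\log x-\ell_-\log y\bigr)\Bigr).
\]
Then $\phi_j\circ\sigma^p=\lambda_j^{-1}\phi_j$. By \eqref{eq:unit} and the bounds on $\ell_\pm$, the exponent has finite imaginary part on sectors of finite opening. So $\phi_j$ is definable on these sectors. We make the same choices for equal eigenvalues. Then
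\[
w\cdot{\rm diag}(\phi_1,\dots,\phi_r)\exp\Bigl(-\frac{N\log x}{2\pi ip}\Bigr)
\]
is a definable frame $(v_1,\dots,v_r)$ on the $p$-fold covering of the annulus. The traces of the sections $x^{l/p}v_j$, for $0\le l<p$, generate $\sE$ on the annulus. Choose $r$ of them which are independent at one point.
\end{proof}

\subsection{Balanced frames}

\begin{lem}\label{lem:bal}
Let $\sE$ be a definable bundle on $\Omega$ with a tame metric outside a finite set. Assume that it has definable holomorphic sections $v_1,\dots,v_r$ which are independent outside a finite set. After shrinking $\Omega$, it has definable holomorphic sections $e_1,\dots,e_r$ which are balanced at each end of $\Omega$.
\end{lem}

\begin{proof}
We start with the outer end and shrink $\Omega$ whenever needed. Suppose that $e_1,\dots,e_{k-1}$ span the same subbundle $\sF$ as $v_1,\dots,v_{k-1}$ outside a finite set, and that $|e_j|\lesssim1$ and $|e_1\wedge\dots\wedge e_{k-1}|\asymp1$ at the outer end. Let $(e_j^*)$ be the dual frame of $\sF^\vee$, and let
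\[
v=v_k-\sum_{j<k}m_je_j
\]
be orthogonal to $\sF$. The numbers $|v|$ and $|e_j^*|$ are quotients of norms of holomorphic sections of exterior powers of $\sE$. So their logarithms are tame. By Lemma~\ref{lem:const} we can multiply $v_k$ by a constant so that $|v|\asymp1$ at the outer end. There we also have $|e_j^*|\lesssim1$. The same lemma gives a polynomial $P=\prod_{c\in\Sigma}(z-c)^N$, with $N$ standard, such that
\[
|P|\,|v|\,|e_j^*|\lesssim1\qquad\text{on all of }\Omega\setminus\Sigma .
\]
At the outer end $P\asymp1$. As $|m_j|\le|v_k|\,|e_j^*|$, we can increase $N$ so that $Pm_j$ extends continuously to $\Omega$.

Since $v$ is orthogonal to the holomorphic subbundle $\sF$, so is $\nabla^{1,0}v$. Thus the orthogonal projection of $\nabla v$ to $\sF$ is $\bar\partial v=-\sum\bar\partial m_j\cdot e_j$. Along any path we therefore have
\[
|\bar\partial(Pm_j)|\le|P|\,|e_j^*|\,|v|\,|\nabla\hat v|\lesssim|\nabla\hat v|,\qquad\hat v=v/|v| .
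\]
As the metric is tame, Lemma~\ref{lem:dbar} gives definable holomorphic functions $\tilde m_j$ such that $Pm_j-\tilde m_j$ is finite at the outer end. The holomorphic section
\[
e_k=Pv_k-\sum_{j<k}\tilde m_je_j=Pv+\sum_{j<k}(Pm_j-\tilde m_j)e_j
\]
completes the induction step.

If $\Omega$ is an annulus, construct in the same way sections $e_j'$ which are balanced at the inner end. By Lemma~\ref{lem:const} there is a standard $N$ with $|e_j|\lesssim t^{-N}$ at the inner end and $|e_j'|\lesssim t^{-N}$ at the outer end. Then the sections $z^{N+1}e_j+(t/z)^{N+1}e_j'$ are balanced at both ends.
\end{proof}

\begin{lem}\label{lem:dbar}
Let $m\colon\Omega\to{}^*\C$ be definable, continuous, and $C^1$ outside a finite set. Assume that $\int_\gamma|\bar\partial m|$ is finite for all definable paths $\gamma$ avoiding this set. Then there is a subanalytic holomorphic function $\tilde m$ on $\Omega_{1/2}$ such that $m-\tilde m$ is finite at the outer end.
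\end{lem}

\begin{proof}
If $g$ differs from $m$ by a definable holomorphic function, then $\log(1+|g|^2)$ is tame. Indeed,
\[
d^c\log(1+|g|^2)=\frac{2\Imm(\bar g\,dg)-4\Imm(\bar g\,\bar\partial g)}{1+|g|^2}
\]
is bounded by $2|d(g/|g|)|+2|\bar\partial m|$ where $g\ne0$, and it vanishes elsewhere.

Apply this to $g=m-m_p$ on a small disc, with $m_p$ as in Lemma~\ref{lem:arc}. By Lemma~\ref{lem:const}, $1+|g|^2$ is $\asymp$ to one constant near all but finitely many points of a neighborhood of $p$. This constant is finite, because $g$ is zero or steep on an arc through $p$. By second countability we conclude that near all standard points of $0<|z|<1$ outside a countable set, $m$ differs by a finite amount from a constant multiple of a convergent function. For the annulus, the same holds in the coordinate $t/z$.

Choose a standard $\delta\in(1/2,1)$ such that $\partial\Omega_\delta$ avoids these countable sets. By compactness there is a function $\mu$ on $\partial\Omega_\delta$ with $m-\mu$ finite, which on each of finitely many standard arcs is a constant multiple of a convergent function of $z$ or of $t/z$. Put
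\[
\tilde m(z)=\frac1{2\pi i}\int_{\partial\Omega_\delta}\frac{\mu(\zeta)\,d\zeta}{\zeta-z}.
\]
This is a finite linear combination of functions $F(z,b)$ and $F(t/z,b)$, where $F$ is standard and holomorphic on the product of the disc of radius $\delta$ with a neighborhood of $0$. So $\tilde m$ is subanalytic on $\Omega_{1/2}$. By the Cauchy--Pompeiu formula,
\[
m(z)-\tilde m(z)=\frac1{2\pi i}\int_{\partial\Omega_\delta}\frac{(m-\mu)(\zeta)\,d\zeta}{\zeta-z}-\frac1\pi\int_{\Omega_\delta}\frac{m_{\bar\zeta}\,dA}{\zeta-z}.
\]
The first term is finite on $\Omega_{1/2}$. By (S1) and Fubini's theorem $m_{\bar\zeta}$ has finite $L^1$-norm, and hence so does the second term. On the other hand, by Lemma~\ref{lem:const} the function $1+|m-\tilde m|^2$ is $\asymp$ to a constant at the outer end. The $L^1$-bound shows that this constant is finite.
\end{proof}

\subsection{Removing the exponentials}

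This subsection uses the description of the definable functions of $\Rae$ by terms.

\begin{lem}\label{lem:conv}
A definable holomorphic function $g$ with finite values near a standard point is convergent.
\end{lem}

\begin{proof}
Let $g_p=cF$ be as in Lemma~\ref{lem:arc}. If $g-g_p$ does not vanish identically near $p$, then $\log|g-g_p|$ is tame. By Lemma~\ref{lem:const} the function $g-g_p$ is then neither zero nor steep on any standard arc through $p$. So $g=cF$ near $p$, and $c$ is finite. Thus $g$ is convergent near all points outside a countable set. At the remaining points use Cauchy's formula on a small standard circle which avoids this set.
\end{proof}

\begin{lem}\label{lem:arc}
Let $m$ be a definable complex function on a standard open set $U\subset\C$. For all $p\in U$ outside a countable set there are a standard analytic arc through $p$ and a function $m_p=cF$ near $p$, with $c\in{}^*\C$ and $F\asymp1$ convergent, such that $m-m_p$ is zero or steep on the arc.
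\end{lem}

\begin{proof}
Write generically $m=m_0+m_1$ as in Claim~\ref{claim:exp}. Then $m_1$ is zero or steep on the lines parallel to one of the axes. Apply Lemma~\ref{lem:prep}(a) to $m_0$ on these lines. The union of the sets $Z$ has thin standard part. For $p$ outside it, let $m_p$ be the holomorphic extension of $m_0$ from the line through $p$.

The points not covered so far lie, up to a countable set, on countably many arcs, each of which is the image of a real interval under a standard biholomorphic map. On each such interval apply Claim~\ref{claim:exp} with $n=1$ and Lemma~\ref{lem:prep}(a) in the same way. This leaves a countable set.
\end{proof}

\begin{claim}\label{claim:exp}
A definable complex function $m$ on a standard open subset of $\R^n$ is generically of the form $m_0+m_1$, where $m_0$ is subanalytic and $m_1$ is zero or steep.
\end{claim}

\begin{proof}
All statements in this proof are meant generically, and we use Lemma~\ref{lem:gen} throughout. A complex function is $\asymp$ to its real part or to its imaginary part, so we may assume that $m$ is real.

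Given positive definable functions $E_1,\dots,E_k$, let $\sF_j$ consist of the functions $\Psi(x,E_1(x),\dots,E_j(x))$ with $\Psi$ real subanalytic. Call $(E_j)$ a \emph{tower} if $\log E_j\in\sF_{j-1}$ for all $j$. For a tower and $g\in\sF_j$ we prove by induction on $j$:
\begin{enumerate}
\item[(i)] $g=0$ or $\log|g|\in\sF_j$;
\item[(ii)] $g=g_0+g_1$ with $g_0\in\sF_0$ and $g_1$ zero or steep.
\end{enumerate}
Note that $\log$ is subanalytic on standard compact subsets of $(0,\infty)$. For $j=0$, Lemma~\ref{lem:prep}(a) shows that $g$ is not steep. So it is $\asymp$ to a constant, which gives (i), and (ii) is trivial.

Let $j>0$. If $E_j\asymp\theta$ for a positive $\theta\in\sF_{j-1}$, then $\log E_j-\log\theta$ is finite and lies in $\sF_{j-1}$. So $E_j=\theta\exp(\log E_j-\log\theta)$ lies in $\sF_{j-1}$, and we are done by induction. We discard this case whenever it occurs. By Lemma~\ref{lem:prep}(c), applied to the last variable of $\Psi$, we then have
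\[
g=a'+g',\qquad g'\asymp aE_j^q,\qquad a,a'\in\sF_{j-1},\quad q\ne0 .
\]
We may assume $a\ne0$. Write $a'=g_0+a''$ by (ii). Since we discarded the case above, $g'$ is not $\asymp$ to a constant, to $a'$, or to $a''$. So $g'$ is steep. Moreover $g$ is $\asymp$ to $a'$ or to $aE_j^q$, which gives (i). Finally $a''+g'$ is $\asymp$ to $a''$ or to $g'$, which gives (ii).

By \cite[Cor.~4.7]{DMM94}, $m$ is piecewise a composition of subanalytic functions, $\exp$ and $\log$. By (i) a logarithm does not lead out of a tower, and an exponential can be appended to it. So $m\in\sF_k$ for some tower, and (ii) applies.
\end{proof}

\subsection{Fibers of higher dimension}

\begin{prop}\label{prop:fiber}
Let $Y$ be an integral projective variety over the field ${}^*\C$. Let $\sE$ be a subanalytic bundle on $Y$ with a tame metric over a smooth dense Zariski open subset $Y^\circ$. Then every internal holomorphic section of $\sE$ is definable, and $h^0(Y,\sE)$ is finite.
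\end{prop}

\begin{proof}
Let first $Y$ be a curve. To prove definability we may normalize it. Choose a finite algebraic map $\pi\colon Y\to\PP^1$. Cover $\PP^1$ by small discs around the branch points and by finitely many simply connected semialgebraic open sets which avoid them. Cover each of the latter by the open sets on which each sheet of $\pi$ lies in a prescribed chart of $\sE$. This shows that $\pi_*\sE$ is subanalytic. Outside a finite set it carries the direct sum metric, which is tame. So Proposition~\ref{prop:line} applies.

In general fix $o\in Y^\circ$ and a section $\phi$. Every point of $Y$ lies on an irreducible algebraic curve $C$ through $o$, and by (S1) curves of degree at most a standard $D$ suffice. All restrictions $\phi|_C$ are definable. By (S2) the pairs $(C,\phi|_C)$ lie in a definable family of pairs $(C,\psi)$. We can assume that in this family $C$ is always an irreducible curve of degree at most $D$ through $o$, and that $\psi$ is a continuous section on $C$, holomorphic on its smooth locus.

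For two different members $\psi,\psi'$ on the same curve, $\psi-\psi'$ has finite order at the points of the normalization over $o$. By (S1) there is a standard $k$ such that $\psi-\psi'=O(|z-o|^k)$ for $z\to o$ implies $\psi=\psi'$. Let $\phi_k$ be the Taylor polynomial of order $k$ of $\phi$ at $o$, in a chart. The graph of $\phi$ is the union of the graphs of those $\psi$ with $\psi-\phi_k=O(|z-o|^k)$. So it is definable. We have also seen that every nonzero section has finite order at $o$. By (S1) the sections inject into a jet space of standard order.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

We may assume that $S$ is connected. Then the Hilbert polynomials of $X_s$ and $\sE_s$ are constant. In particular, for $s\in{}^*S$ the fiber $X_s$ is an algebraic variety over ${}^*\C$. Condition (3) implies the following one.
\begin{enumerate}
\item[($3'$)] For every $s\in{}^*S$, the bundle $\sE_s$ is definably isomorphic to a subanalytic bundle and has a tame metric.
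\end{enumerate}
We prove $(3')\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$.

We use that a holomorphic function with definable graph on a reduced definable analytic space, such as $S$ or $X$, is a section of the definable structure sheaf. Indeed, by \cite[Sec.~2]{BBT23} the graph is a reduced closed definable subspace. Its projection is finite and is an isomorphism after analytification, hence it is an isomorphism by \cite[Thm.~2.27, Prop.~2.52]{BBT23}.

\medskip

Assume ($3'$). It holds for all twists $\sE(n)$ as well. Let $d$ be the dimension of the fibers. By Bertini's theorem and Proposition~\ref{prop:fiber}, for every $s\in{}^*S$ there is an $\sE_s$-regular sequence of hyperplanes $H_1,\dots,H_d$ such that the numbers $h^0(\sE_s|_{H_1\cap\dots\cap H_i})$, $0\le i\le d$, are finite. By (S1) and transfer, such sequences exist for all $s\in S$ with a uniform bound on these numbers. For a fixed Hilbert polynomial this is Kleiman's criterion for boundedness~\cite[Thm.~1.7.8]{HL10}. So the $\sE_s$ form a bounded family, and there is $n_0$ with $H^q(X_s,\sE_s(n))=0$ for all $s$, $q>0$ and $n\ge n_0$.

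Fix $n\ge n_0$. By the analytic base change theorem~\cite[Ch.~III]{BS76}, $\mathcal G=f_*\sE^{\rm an}(n)$ is locally free with fibers $H^0(X_s,\sE_s(n))$. Let $b$ be its rank. By Proposition~\ref{prop:fiber} and (S2), all sections of all $\sE_s(n)$ belong to one definable family. On a normal variety a continuous section is holomorphic if it is so on the smooth locus, which is a definable condition. Hence the elements of the spaces $H^0(X_s,\sE_s(n))$ are exactly the members of a definable family.

Call a $b$-tuple of linear subspaces of codimension $d$ \emph{good} for $s$ if each of them meets $X_s$ transversally in smooth points, and no nonzero section of $\sE_s(n)$ vanishes at all these points. This condition is definable, it is open in $s$, and for each $s$ a general tuple satisfies it. Put $k=\dim_\R S+1$. The systems of $k$ tuples which are all bad for a common $s$ have codimension at least $k-\dim_\R S>0$. So finitely many tuples suffice for all $s$.

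Passing to a finite definable open covering of $S$, we can assume that one tuple is good everywhere. By \cite[Prop.~2.4]{BBT23} we can also assume that the intersection points are given by definable holomorphic sections of $f$ along which $\sE(n)$ is trivial. Evaluation embeds $\mathcal G$ in a trivial bundle as a subbundle with definable total space. On a further finite covering, $b$ of the coordinates give an isomorphism $\mathcal G\cong(\sO_S^{\rm an})^{\oplus b}$. The corresponding basis $\phi_1,\dots,\phi_b$ consists of holomorphic sections of $\sE(n)$ with definable graphs. The coefficients of any definable section in this basis are obtained by evaluation, so they are definable. Thus $f_*\sE(n)$ is a definable vector bundle with analytification $\mathcal G$.

For arbitrary $n$ choose $a>0$ with $a+n\ge n_0$. The Koszul complex of $x_0^a,\dots,x_M^a$ gives a locally split resolution
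\begin{equation}\label{eq:koszul}
0\to\sE(n)\to\mathcal K^0\to\dots\to\mathcal K^M\to0,\qquad\mathcal K^j=\sE(n)\otimes{\textstyle\bigwedge^{j+1}}\bigl(\sO_X(a)^{\oplus(M+1)}\bigr).
\end{equation}
So $f_*\sE(n)$ is the kernel of a map $f_*\mathcal K^0\to f_*\mathcal K^1$ of definable vector bundles. This proves (1).

\medskip

Assume (1). Here we adapt the proof of \cite[Prop.~3.1]{EK26}. The loci where $f^*f_*\sE(n)\to\sE(n)$ is not surjective form a decreasing sequence of closed definable analytic sets. It is stationary, as each of them has finitely many irreducible components. Its intersection is empty by the theorem of Grauert and Remmert, since $f_*$ commutes with analytification~\cite[Lem.~3.3]{EK26}. So over a finite covering of $S$ there are surjections $\sO_X(-n)^{\oplus b}\to\sE$. The bundle $\sO_X$ satisfies ($3'$), hence (1). By left exactness of $f_*$ the kernel of the surjection satisfies (1), too. Repeating the argument for the kernel gives (2).

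\medskip

Assume (2). As (3) requires no continuity in $s$, we may assume that there is a single presentation. The quotient of the Fubini--Study metric is tame by Subsection~\ref{subsec:tame}. The $r$-element subsets of the generators give an atlas of $\sE_s$ whose open sets and transition matrices are determined by the minors of the presentation matrix. Since the $X_s$ form a bounded family, these minors are rational functions of bounded degree. So the atlases belong to a semialgebraic family. This proves (3).\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a) take the complex $f_*\mathcal K^\bullet$ from \eqref{eq:koszul} with $n=0$. The $\mathcal K^j$ have no higher cohomology on the fibers, and \eqref{eq:koszul} stays exact after base change.

For (b) take $n\gg0$. Over a finite covering of $S$, a basis of $f_*\sE(n)$ defines a holomorphic map to the Quot scheme of $\sO_{X'}(-n)^{\oplus b}$. This map is definable, because for each $m$ the relations of degree $m$ among the basis vectors on $X_s$ form a definable family of subspaces of a fixed vector space. The semistable locus of the Quot scheme is Zariski open and maps algebraically to the moduli space~\cite[Sec.~1]{Sim94}.
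\end{proof}

\section{Local systems and an example}

\subsection{Proof of Theorem~\ref{thm:flat}}

Let $s\in{}^*S$. Cover $X_s$ by finitely many simply connected semialgebraic open sets. Flat frames on these sets are definable, and their transition matrices are locally constant. So $\sE_s$ is subanalytic. By ($3'$) and saturation, it is enough to show that $\sE_s$ has a tame metric if and only if
\begin{enumerate}
\item[(a)] $\tr\varrho_s(\gamma)$ is finite for all standard $\gamma\in\pi_1(Y)$, respectively
\item[(b)] $\log|\lambda|\lesssim\kappa(\gamma)$ for all definable loops $\gamma$ and all eigenvalues $\lambda$ of $\varrho_s(\gamma)$.
\end{enumerate}
We use the following well-known fact.

\begin{lem}\label{lem:kn}
Let $R$ be a real closed field and let $O\subset R[i]$ be the complexification of a convex subring. A finitely generated subgroup of ${\rm GL}_r(R[i])$ with traces in $O$ preserves a free $O$-lattice.
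\end{lem}

\begin{proof}
The invariants of tuples of complex matrices under conjugation are generated by the traces of finitely many words $w$. By \cite{KN79}, the tuples of minimal norm in their orbit form a closed cone which meets every orbit closure, and on which these traces vanish simultaneously only at zero. By homogeneity every tuple is conjugate to one of norm at most $C(1+\sum_w|\tr w|)$, for an integer $C$. This statement is of first order, so it holds over $R$. Apply it to the generators and their inverses.
\end{proof}

Consider case (a). Suppose that there is a tame metric. By the Lefschetz theorem we can represent $\gamma$ on a standard smooth curve in $Y$. Continue an eigenvector $v$ of $\varrho_s(\gamma)$ as a flat section along a finite chain of coordinate squares covering $\gamma$. The mean of $\log|v|$ changes by $\log|\lambda|$, which is therefore finite by Lemma~\ref{lem:mean}(a).

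Conversely, if the traces are finite, Lemma~\ref{lem:kn} gives flat frames on a standard covering with finite transition matrices. Glue the associated metrics by a standard definable $C^1$-partition of unity. In these frames the resulting metric, its inverse and its derivative are finite. Since definable paths in $Y$ have finite length, the metric is tame.

\medskip

Consider case (b). By properness of the moduli stack of stable curves, $X_s$ is a fiber $\sC_b$ of a standard algebraic family of stable curves, with $b$ infinitely close to a standard point. So $X_s$ is covered by finitely many standard coordinate discs and necks
\[
xy=t_\alpha,\qquad|x|,|y|<1,\qquad0<|t_\alpha|\ll1 .
\]
Put $L_\alpha=\log(1/|t_\alpha|)$. The closed geodesics of infinitesimal length are homotopic to multiples of the core circles $\alpha$ of the necks, and $\ell(\alpha)\asymp1/L_\alpha$, see~\cite{Wol90}.

For $L\ge1$ let $X_L$ be the complement in $X_s$ of the core circles with $L_\alpha\gg L$. Triangulating, we identify $X_s$ and its core circles with a standard surface and a multicurve, and the homotopy classes of definable loops with the standard classes. A definable loop in $X_L$ is homotopic to a finite concatenation of paths in the discs and of radial segments in necks with $L_\alpha\lesssim L$. Such a concatenation is covered by a chain of $\lesssim L$ coordinate squares. By the Schwarz lemma and the collar lemma it satisfies $\kappa\lesssim L$.

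Suppose that there is a tame metric, and let $\gamma$ be a homotopically nontrivial definable loop. If $\gamma$ is a multiple of a core circle $\alpha$, apply Lemma~\ref{lem:mean}(b) to $\log|v|$ for a flat eigenvector $v$. This gives $\log|\lambda|\lesssim1/L_\alpha\lesssim\kappa(\gamma)$. Otherwise let $L$ be the maximum of $1$ and the $L_\alpha$ with $i(\gamma,\alpha)>0$. Then $\kappa(\gamma)\gtrsim L$, and $\gamma$ is homotopic into $X_L$. Lemma~\ref{lem:mean}(a), applied along the chain above, gives $\log|\lambda|\lesssim L$.

Conversely, assume (b). Let $O_L\subset{}^*\C$ be the valuation ring of all $a$ with $|a|\le e^{NL}$ for some standard $N$, and let $\mathfrak m_L$ be its maximal ideal. Definable loops in $X_L$ have traces in $O_L$. For $L\in\{1\}\cup\{L_\alpha\}$ we construct free $O_L$-lattices $\Lambda_L$ in the fibers of $\sE_s|_{X_L}$, invariant under transport along definable paths, such that $O_L\Lambda_{L'}=\Lambda_L$ on $X_{L'}$ for $L'\le L$. For the largest $L$ this is Lemma~\ref{lem:kn}. Given $\Lambda_L$ and the next smaller $L'$, apply Lemma~\ref{lem:kn} on each component of $X_{L'}$ to $\Lambda_L/\mathfrak m_L\Lambda_L$ and the ring $O_{L'}/\mathfrak m_L$. The preimage of the resulting lattice is $\Lambda_{L'}$.

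Bases of $\Lambda_1$ give flat frames on the discs with finite transition matrices. On a neck they give two multivalued flat frames $w$ and $w'$, coming from the ends $|x|\asymp1$ and $|y|\asymp1$. These differ by a matrix in ${\rm GL}_r(O_{L_\alpha})$. The monodromy around $\alpha$ and its inverse are finite in both frames. Using a branch of the logarithm near the standard part of the spectrum, write the monodromy as $\exp(2\pi iA)$, with $A$ finite in both frames. By (b) the eigenvalues of $A$ have imaginary part $\lesssim1/L_\alpha$. So
\[
e=x^{-A}w\qquad\text{and}\qquad e'=y^{A}w'
\]
are definable single-valued holomorphic frames on the neck. They differ by a constant matrix in ${\rm GL}_r(O_{L_\alpha})$. Let $h$ and $h'$ be the metrics for which they are orthonormal. The metric $|x|^{2N}h+|y|^{2N}h'$ is tame by Subsection~\ref{subsec:tame}. For large standard $N$, this metric, its inverse and its derivative are finite in the frame $w$ near standard points $x\ne0$, and in the frame $w'$ near standard points $y\ne0$. Glue these metrics with the flat metrics on the discs by a standard partition of unity which is constant near the nodes. As in case (a), the result is tame.\qed

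\subsection{A tame bundle with a non-coherent direct image}\label{subsec:ex}

Let $S$ be the set of $s\in\C$ with ${\rm Re}\,s>1$ and $|\Imm s^2|<1$. Cover $X=\PP^1\times S$ by
\[
U_1=\{(z,s)\mid z\in\C,\ |\Imm z^2|<1\},\qquad U_2=\{(z,s)\mid z\notin[0,s]\}.
\]
The function $g=e^{z^2}\log(1-s/z)$ is definable and holomorphic on $U_1\cap U_2$. It defines an extension $0\to\sO_X\to\sE\to\sO_X\to0$.

Choose a definable splitting which is $C^1$ on the fibers and declare it orthogonal. Give the subbundle its flat metric, and give the quotient its flat metric multiplied by a definable function $c(s)$. For $c(s)$ large enough, the second fundamental form is bounded by the Fubini--Study length element. So $\sE$ has a tame metric.

Suppose that $f_*\sE$ is definable coherent. The map $f_*\sE\to\sO_S$ is surjective after analytification, hence surjective. So over a finite covering of $S$ we have $g=g_1-g_2$, with $g_i$ definable and holomorphic on $U_i$. Integrating around $[0,s]$, we see that the residue of $g_2\,dz$ at infinity is $\pm\int_0^se^{\zeta^2}d\zeta$. This residue is a definable function of $s$. But the integral is not definable on $(1,\infty)$ by~\cite{DMM97}. Hence $f_*\sE$ is not definable coherent, and by Theorem~\ref{thm:main} the bundle $\sE$ is not subanalytic along the fibers.

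\end{document}
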